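\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\HB}{\mathcal{HB}}
\newcommand{\TB}{\mathcal{TB}}
\newcommand{\NN}{\mathbb N}
\newcommand{\up}{{\uparrow}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\go}{\mathit{go}}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
\newcommand{\pick}{\mathit{pick}}
\newcommand{\some}{\mathit{some}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\least}{\mathit{least}}
\newcommand{\sem}[1]{[\![#1]\!]}

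\title{Necessary and sufficient conditions for completeness\\ of logic programs under pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drabent gave a sufficient condition for a pruned SLD-tree to produce all the answers required by a specification. We generalize it to a condition that is necessary and sufficient. It allows arbitrary selection rules and has two versions, one for finite trees and one without any termination assumption. Under the selection rule of Prolog it is checked one atom at a time. We also give a necessary and sufficient condition for Prolog with the cut, covering completeness, termination and correctness with red cuts.

For unrestricted selection rules, no exact method can work with finite descriptions of single atoms. We prove that it is undecidable whether arbitrary switching between two complete function-free programs preserves completeness.
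\end{abstract}

\section{Introduction}

A logic program is complete when it computes every answer that its specification requires. Pruning the search space can destroy this property. Drabent \cite{D16} proved that completeness survives if the clauses kept for each selected atom cover all its specified instances, and a termination condition holds. His theorem on semi-completeness is the case where nothing is pruned. A later paper \cite{D17} gives a sufficient condition that refers directly to the cut and applies to finite pruned trees.

For programs without pruning, coverage together with a level mapping is also necessary for completeness \cite{DM93,D16}. With pruning this fails, and enlarging the specification does not help (Example~\ref{ex:pick}). The reason is that a specification must name the answers in advance. Under pruning one may only know that \emph{some} answer from a certain set will be produced.

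We therefore specify calls by \emph{contracts}, which make promises of this weaker kind. The results are as follows.
\begin{enumerate}
\item Coverage of contracts is necessary and sufficient for completeness of all finite trees permitted by a given way of selecting and pruning. With a level mapping it is necessary and sufficient for completeness of all such trees (Theorem~\ref{th:main}). The theorem of \cite{D16} is a special case. For local selection rules, including that of Prolog, only contracts for single atoms are needed.
\item The same two equivalences hold for depth-first execution with the cut, with no restriction on where cuts occur (Theorem~\ref{th:cut}). Again the contracts concern single atoms.
\item One would like to have an exact condition on single atoms for all selection rules. This is impossible for any kind of specification that ranges over a computable finite set when the program is function-free (Theorem~\ref{th:undec}, Corollary~\ref{cor:nomethod}). Herbrand interpretations, families of them, and contracts for atoms are all of this kind.
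\end{enumerate}

\paragraph{Preliminaries.}
We use the standard notions of \cite{Apt97}. Programs are finite and consist of definite clauses; cuts appear in Section~\ref{sec:cut}. The sets of all ground atoms and of all atoms are $\HB$ and $\TB$. Expressions are taken up to renaming of variables, so every set of atoms or queries below is closed under renaming. Unifiers are most general, idempotent and relevant. An \emph{answer} for a query is the query with a computed answer substitution applied. By $\up Q$ we denote the set of queries of which $Q$ is an instance.

A \emph{specification} is a set $S\subseteq\HB$. A tree for a query $Q$ is \emph{complete} w.r.t.\ $S$ if it has an answer in $\up Q\theta$ for each ground $Q\theta$ with $S\models Q\theta$. A program is \emph{semi-complete} w.r.t.\ $S$ if all its finite SLD-trees are complete. A program $\Pi$ \emph{covers} $A\in\HB$ w.r.t.\ $S$ if one of its clauses has a ground instance $A\gets B_1,\dots,B_n$ with all $B_i\in S$. It \emph{recurrently covers} $A$ if, moreover, $|B_i|<|A|$ for all $i$, under a given level mapping $|\ |\colon S\to\NN$.

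\paragraph{Organization of the paper.}
Section~\ref{sec:pruning} describes pruned trees, and Section~\ref{sec:main} characterizes their completeness. Section~\ref{sec:cut} treats the cut. Section~\ref{sec:limit} contains the negative result. Related work, remarks and conclusions follow. The proofs of the three main theorems are in the Appendix.

\section{Pruning}\label{sec:pruning}

A \emph{csSLD-tree} \cite{D16} for programs $\Pi_1,\dots,\Pi_n$ is built like an SLD-tree, except that in each node a program is selected along with an atom. Only the clauses of that program are used to form the children. The result that we improve reads as follows.

\begin{theorem}[{\cite[Sect.\,6.2]{D16}}]\label{th:old}
Let $\Pi_1,\dots,\Pi_n\subseteq P$ and $S=S_1\cup\dots\cup S_n$, where $\Pi_i$ covers each atom of $S_i$ w.r.t.\ $S$. Let $T$ be a csSLD-tree such that, in each nonempty node, an atom $A$ and a program $\Pi_i$ with $\mathit{ground}(A)\cap S\subseteq S_i$ are selected. Then $T$ is complete w.r.t.\ $S$, provided that
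\begin{enumerate}
\item[(i)] $T$ is finite, or
\item[(ii)] $P$ is recurrent, or $P$ is acceptable and $T$ uses the Prolog selection rule, or
\item[(iii)] under some level mapping, each $\Pi_i$ recurrently covers each atom of $S_i$.
\end{enumerate}
\end{theorem}

In case (ii) we shall use only the fact that derivations for ground queries are finite, respectively under any selection rule or under that of Prolog \cite[Ch.\,6]{Apt97}.

To speak of necessity, we must say which trees may arise. We also want to record that a selection rule finishes one part of a query before starting another. The next definition does both.

\begin{definition}
Let $Q$ be a nonempty query. A \textbf{step} for $Q$ is a pair $(j,\Pi)$, where $j$ is the position of an atom in $Q$ and $\Pi\subseteq P$. A \textbf{division} of $Q$ is a nonempty proper subset of its positions. Steps and divisions are called \textbf{decisions}.

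A \textbf{control} $\C$ for $P$ assigns to each nonempty query $Q$ a nonempty set $\C(Q)$ consisting either of steps only or of divisions only. In the first case $Q$ is a \textbf{call}. The control is \textbf{local} if its only calls are single atoms.
\end{definition}

A \textbf{state} has the form
\[
 s \;=\; (E\gets Q_1;\dots;Q_m),\qquad m\ge0 .
\]
The nonempty queries $Q_1,\dots,Q_m$ are its \emph{blocks}, and $E$ records the current instance of the initial query. For $m>0$ and $d\in\C(Q_1)$, the \emph{$d$-children} of $s$ are defined as follows.
\begin{itemize}
\item If $d$ is a division, there is one child. In it $Q_1$ is replaced by two blocks: the atoms at the positions in $d$, and then the remaining atoms.
\item If $d=(j,\Pi)$, there is one child for each clause of $\Pi$ whose head, renamed apart, unifies with the $j$-th atom of $Q_1$. That atom is replaced by the clause body, and the unifier is applied to the whole state. The first block is dropped if it becomes empty.
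\end{itemize}

\begin{definition}
A \textbf{$\C$-tree} for a state $s$ is a tree of states with root $s$ such that every node with $m>0$ has exactly its $d$-children, for some $d\in\C(Q_1)$ chosen for that node. A node with $m=0$ is a \emph{success leaf}, and its $E$ is an \emph{answer} of the tree. We identify a query $Q$ with the state $Q\gets Q$.
\end{definition}

Apart from the bookkeeping of blocks, $\C$-trees are csSLD-trees. Any selection of atoms and programs that depends on the current query is a control without divisions in which each $\C(Q)$ is a singleton. Larger sets $\C(Q)$ describe choices that are unknown or depend on the history. Floundering is described by the step $(1,\emptyset)$.

The Prolog selection rule is obtained by giving every query of two or more atoms the single division $\{1\}$. For an atom $A$, the set $\C(A)$ then lists the permitted ways of pruning its clauses. This control is local. Other local selection rules \cite{Vie89} correspond to other divisions.

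\section{Proving completeness}\label{sec:main}

\subsection{Contracts}

\begin{definition}
A \textbf{contract} is a pair $(Q,G)$, where $Q$ is a call and $G$ is a set of queries.
\end{definition}

The contract promises that $Q$ has at least one answer in $G$, whichever decisions are taken. Members of $G$ that are not instances of $Q$ play no role.

Let $s=(E\gets Q_1;\dots;Q_m)$ with $m>0$, and let $R$ be an instance of $Q_1$. Rename $R$ apart from $s$ and write $R=Q_1\sigma$, where $\sigma$ acts only on the variables of $Q_1$. The state that remains after $Q_1$ returns $R$ is
\[
 s/R \;=\; (E\gets Q_2;\dots;Q_m)\sigma .
\]

\begin{definition}\label{df:leads}
Let $\Sigma$ be a set of contracts. A state $s=(E\gets Q_1;\dots;Q_m)$ \textbf{leads to} $G$, written $\Sigma\vdash s:G$, in the following cases.
\begin{enumerate}
\item[(L0)] $m=0$ and $E\in G$.
\item[(L1)] $Q_1$ is not a call, and $\Sigma\vdash s':G$ for the $d$-child $s'$ of $s$, for every $d\in\C(Q_1)$.
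\item[(L2)] $Q_1$ is a call, and there is $(Q_1,G_1)\in\Sigma$ such that $\Sigma\vdash s/R:G$ for every instance $R$ of $Q_1$ in $G_1$.
\end{enumerate}
\end{definition}

This is a definition by induction on the \emph{weight} of $s$, which is twice the number of atoms in its blocks minus $m$. It uses no program clause, and it is monotone in $\Sigma$.

\begin{definition}
A contract $(Q,G)$ is \textbf{covered} w.r.t.\ $\Sigma$ if for every step $d\in\C(Q)$ some $d$-child $s$ of $Q$ satisfies $\Sigma\vdash s:G$.

The set $\Sigma$ is \textbf{covered} if each of its members is covered w.r.t.\ $\Sigma$. It is \textbf{recurrently covered} if there is a level mapping $|\ |$ from $\Sigma$ to a well-ordered set such that each $c\in\Sigma$ is covered w.r.t.\ $\{c'\in\Sigma\mid |c'|<|c|\}$.
\end{definition}

For a local control this is a check on a single procedure. For each permitted pruning one finds a surviving clause, and passes through its body using the contracts of the body atoms.

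\subsection{A necessary and sufficient condition}

\begin{theorem}[Completeness under pruning]\label{th:main}
Let $\C$ be a control for $P$, let $S$ be a specification and $\mathcal Q$ a set of queries. Put
\[
 \mathcal O=\{\,(Q,\up Q\theta)\mid Q\in\mathcal Q,\ Q\theta\text{ is ground},\ S\models Q\theta\,\}.
\]
\begin{enumerate}
\item[(a)] All finite $\C$-trees for the queries of $\mathcal Q$ are complete w.r.t.\ $S$ if and only if there is a covered set $\Sigma$ such that $\Sigma\vdash Q:G$ for all $(Q,G)\in\mathcal O$.
\item[(b)] All $\C$-trees for the queries of $\mathcal Q$ are complete w.r.t.\ $S$ if and only if there is a recurrently covered set $\Sigma$ such that $\Sigma\vdash Q:G$ for all $(Q,G)\in\mathcal O$. Levels in $\NN$ suffice.
\end{enumerate}
More generally, let $\mathcal O$ be any set of pairs of a query and a set of queries. Then (a) and (b) hold with completeness replaced by the property that, for each $(Q,G)\in\mathcal O$, each of the trees for $Q$ has an answer in $G$.
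\end{theorem}

The proof is in Appendix~\ref{app:main}. The general form covers requirements such as ``for each $t$, the query $p(t,X)$ has some answer''. It was observed in \cite{D16} that a Herbrand interpretation cannot express these.

\begin{example}\label{ex:pick}
Consider the recurrent program
\[
 \some(L)\gets \pick(X,L).\qquad
 \pick(X,[X|L]).\qquad
 \pick(X,[Y,Z|L])\gets\pick(X,[Z|L]).
\]
Use the Prolog selection rule, and let each call commit to an arbitrary one of its applicable clauses. For each nonempty ground list $l$ take the contracts
\[
 \bigl(\pick(X,l),\ \{\pick(t,l)\mid t\text{ is an element of }l\}\bigr)
 \quad\text{and}\quad
 \bigl(\some(l),\{\some(l)\}\bigr),
\]
with levels $n$ and $n+1$, where $n$ is the length of $l$. The first clause for $\pick$ returns the head of $l$. The second returns, by the contract for the tail, an element of the tail. Hence the contracts are recurrently covered. By Theorem~\ref{th:main}, every tree for a conjunction of such atoms $\some(l)$ succeeds.

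Now take the query $\some([a,b]),\some([a,b])$. Let $T$ be a tree in which the first call $\pick(X,[a,b])$ commits to the first clause for $\pick$, and the second such call to the second clause. The tree is finite and complete. Yet Theorem~\ref{th:old} applies to it for no $S$ containing $\some([a,b])$. Indeed, $S$ would contain some $\pick(t,[a,b])$, and both clauses would have to cover this atom. Then $t=a$ and $\pick(a,[b])\in S$, and no clause covers the latter.
\end{example}

\subsection{Specifications as contracts}

\begin{proposition}
Theorem~\ref{th:old} follows from Theorem~\ref{th:main}, using only contracts of the form $(Q,\up Q\theta)$ with $Q\theta$ ground.
\end{proposition}

\begin{proof}
Let $\C(Q)$ consist of the steps $(j,\Pi)$ such that $\Pi$ covers, w.r.t.\ $S$, every instance in $S$ of the $j$-th atom of $Q$. In case (iii) require recurrent covering, and for the Prolog selection rule require $j=1$. Then $(1,P)\in\C(Q)$, and $T$ is a $\C$-tree. Let $\Sigma$ consist of all $(Q,\up Q\theta)$ with $Q\theta$ nonempty, ground and true in $S$. By (L2), $\Sigma\vdash Q:\up Q\theta$ for each of them.

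Take such a contract and a step $(j,\Pi)\in\C(Q)$. Replace the $j$-th atom of $Q\theta$ by the body of a covering ground clause from $\Pi$. This gives a ground query $Q''$ true in $S$. By lifting, $Q$ has a $(j,\Pi)$-child $s=(E\gets Q')$ with $E\delta=Q\theta$ and $Q'\delta=Q''$ for some $\delta$.

If $Q'$ is empty, (L0) gives $\Sigma\vdash s:\up Q\theta$. Otherwise use the contract $(Q',\up Q'')$. Let $R=Q'\sigma$ be renamed apart, with $R\eta=Q''$. The substitution that agrees with $\eta$ on the variables of $R$, and with $\delta$ elsewhere, maps $E\sigma$ to $Q\theta$. So $\Sigma\vdash s/R:\up Q\theta$, and (L2) applies. Thus $\Sigma$ is covered, which settles case (i).

In case (ii) the relation of passing from $Q\theta$ to $Q''$ is well founded. Let the level of $(Q,\up Q\theta)$ be the ordinal rank of $Q\theta$ in this relation. In case (iii) let it be the multiset of the levels of the atoms of $Q\theta$. In both cases $\Sigma$ is recurrently covered.
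\end{proof}

Contracts add strength even without pruning. With $\C(Q)$ the set of all steps $(j,P)$, Theorem~\ref{th:main}(a) characterizes semi-completeness. Covered specifications do not.

\begin{example}
Let $P=\{\,q\gets p(X).\ \ p(s(X))\gets p(X).\,\}$. No query $q,\dots,q$ has a finite SLD-tree, so $P$ is semi-complete w.r.t.\ $\{q\}$. This is proved by the contracts $(Q,\emptyset)$, where $Q$ consists of atoms $q$ and atoms $p(V)$ with distinct variables $V$.

However, no covered specification contains $q$. It would contain some $p(t)$, and an atom $p(t)$ with the smallest such $t$ would not be covered. So the converse of the semi-completeness theorem stated in Appendix~A of \cite{D16} (version of 24 April 2015) does not hold as stated. The example is the classical gap between finite failure and the greatest fixed point of $T_P$ \cite{AvE82}.
\end{example}

\section{The cut}\label{sec:cut}

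The effect of a cut depends on the order of answers, and on whether earlier alternatives terminate. A contract must therefore also restrict what happens \emph{before} the promised answer.

In this section a program is a finite sequence of clauses whose bodies may contain ``$!$''. Initial queries are atomic. This loses nothing, as any query can be made the body of a new clause.

\subsection{Traces}

We use the standard semantics of Prolog by sequences of answers \cite{JM84,DeM88}, in the following form. A \emph{trace} is a finite or infinite sequence of atoms, called its answers. If this sequence is finite, it may be followed by a \emph{marker}, $\fail$ or $\cut$. A trace without a marker represents a search that never ends.

If $w$ ends with $\fail$, then $w\cdot w'$ is $w$ with this marker replaced by $w'$. Otherwise $w\cdot w'=w$. An infinite product $w_1\cdot w_2\cdots$ stops at the first factor that does not end with $\fail$. If there is no such factor, it is the concatenation of all the answers, with no marker.

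An \emph{environment} $\tau$ assigns to each atom $B$ a trace whose answers are instances of $B$ and whose marker, if any, is $\fail$. A \emph{resultant} is an expression $E\gets Q$, where $E$ is an atom and $Q$ may contain cuts. For $r=(E\gets B,Q)$ and an instance $R$ of $B$, define $r/R$ as before, treating $B$ as the first block. The trace of a resultant is given by
\begin{align*}
 \sem{E\gets\Box}\tau &= E\ \fail,\\
 \sem{E\gets\; !,Q}\tau &= \sem{E\gets Q}\tau\ \text{ with $\fail$ replaced by $\cut$},\\
 \sem{r}\tau &= \sem{r/R_1}\tau\cdot\sem{r/R_2}\tau\cdots z
   \qquad\text{for } r=(E\gets B,Q).
\end{align*}
Here $\Box$ is the empty query and $R_1,R_2,\dots$ are the answers of $\tau(B)$. The last factor $z$ is $\fail$ if $\tau(B)$ ends with $\fail$. It is the empty trace if $\tau(B)$ is finite without a marker, and it is absent if $\tau(B)$ is infinite.

The \emph{resultants of an atom} $A$ are $r_1,\dots,r_k$, one for each clause whose head unifies with $A$, in program order. A clause with body $Q$ and unifier $\theta$ gives $A\theta\gets Q\theta$. Put
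\[
 \Psi(\tau)(A)=\sem{r_1}\tau\cdots\sem{r_k}\tau\cdot\fail,
 \quad\text{with $\cut$ replaced by $\fail$}.
\]
The operator $\Psi$ is continuous in the prefix order. Its least fixed point $\tr$ is the limit of $\tau_n=\Psi^n(\tau_0)$, where $\tau_0$ assigns the empty trace to every atom. The trace $\tr(A)$ lists the answers of Prolog for $A$, followed by $\fail$ exactly when the search terminates. We take this as the definition of execution with the cut.

\subsection{Contracts for the cut}

Let $U$ be a set of atoms, and $G$ a set of atoms and markers. A trace \textbf{fulfils} $(U,G)$ if it has an element in $G$ preceded only by elements of $U$. It \textbf{violates} $(U,G)$ if it has an element outside $U\cup G$ that is not preceded by an element of $G$. A trace without a marker may do neither.

A \textbf{cut-contract} is a triple $(A,U,G)$ with $A$ an atom and $\cut\notin G$. It is fulfilled, or violated, when $\tr(A)$ fulfils, or violates, $(U,G)$. The usual properties of a query $A$ are expressed as follows.
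\begin{center}
\begin{tabular}{lll}
property of $A$ & cut-contracts & must be\\ \hline
completeness w.r.t.\ $S$ & $(A,\TB,\up A\theta)$ for all $A\theta\in S$ & fulfilled\\
completeness if the search ends & $(A,\TB,\up A\theta)$ for all $A\theta\in S$ & not violated\\
correctness of answers w.r.t.\ $S$ & $(A,\{R\mid S\models R\},\{\fail\})$ & not violated\\
termination & $(A,\TB,\{\fail\})$ & fulfilled
\end{tabular}
\end{center}

Write $G^+=G\cup\{\fail\}$ and $G^-=G\setminus\{\fail\}$.

\begin{definition}
For a set $\Sigma$ of cut-contracts, define $\Sigma\vdash r:(U,G)$ by induction on the length of the body of $r$.
\begin{enumerate}
\item[(C0)] For $r=(E\gets\Box)$: either $E\in G$, or $E\in U$ and $\fail\in G$.
\item[(C1)] For $r=(E\gets\; !,Q)$: $\Sigma\vdash(E\gets Q):(U,G')$, where $G'=G^+$ if $\cut\in G$, and $G'=G^-$ otherwise.
\item[(C2)] For $r=(E\gets B,Q)$: there is $(B,U_1,G_1)\in\Sigma$ such that
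 \begin{itemize}
 \item $\Sigma\vdash r/R:(U,G^+)$ for each instance $R$ of $B$ in $U_1$,
 \item $\Sigma\vdash r/R:(U,G^-)$ for each instance $R$ of $B$ in $G_1$, and
 \item $\fail\in G_1$ only if $\fail\in G$.
 \end{itemize}
\end{enumerate}
Let $A$ have resultants $r_1,\dots,r_k$, and let $H$ be $G$ with $\fail$ replaced by $\cut$. The cut-contract $(A,U,G)$ is \textbf{covered} w.r.t.\ $\Sigma$ if
\begin{itemize}
\item for some $j$, $\Sigma\vdash r_j:(U,H)$ and $\Sigma\vdash r_i:(U,H^+)$ for all $i<j$, or
\item $\fail\in G$ and $\Sigma\vdash r_i:(U,H^+)$ for all $i$.
\end{itemize}
Covered and recurrently covered sets of cut-contracts are defined as before.
\end{definition}

So one clause has to reach the target. Each earlier clause must either reach it too, or finish harmlessly without executing a cut.

\begin{theorem}[Programs with the cut]\label{th:cut}
Let $\Sigma_0$ be a set of cut-contracts for a program with cuts.
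\begin{enumerate}
\item[(a)] No member of $\Sigma_0$ is violated if and only if $\Sigma_0$ is contained in a covered set.
\item[(b)] All members of $\Sigma_0$ are fulfilled if and only if $\Sigma_0$ is contained in a recurrently covered set. Levels in $\NN$ suffice.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:cut} for the proof. The theorem gives an exact condition for each of the four properties in the table.

\begin{example}
Write $\bar\jmath$ for $s^j(0)$, and consider
\[
 \nat(0).\qquad \nat(s(X))\gets\nat(X).\qquad
 \least(X)\gets\nat(X),\,t(X),\,!.
\]
Let $c_k=\bigl(\nat(X),\{\nat(\bar\jmath)\mid j<k\},\{\nat(\bar k)\}\bigr)$ have level $k$. The first clause covers $c_0$. For $k>0$ the first clause gives an allowed answer and finishes, and the second reaches the target by $c_{k-1}$. So each $c_k$ is fulfilled. This proves completeness for $\nat(X)$, whose tree is infinite.

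Suppose that we have recurrently covered contracts $(t(\bar\jmath),\emptyset,\{\fail\})$ for $j<k$, and $(t(\bar k),\emptyset,\{t(\bar k)\})$. Together with $c_k$ they cover
\[
 \bigl(\least(X),\emptyset,\{\least(\bar k)\}\bigr)
 \quad\text{and}\quad
 \bigl(\least(X),\{\least(\bar k)\},\{\fail\}\bigr).
\]
For $j<k$ the rest of the clause body fails, which (C2) permits. For $j=k$ it returns $\least(\bar k)$ and then the marker $\cut$. Hence $\least(X)$ terminates, and $\least(\bar k)$ is its only answer. The cut may be red, and nothing is assumed about $t(\bar\jmath)$ for $j>k$.
\end{example}

\section{Unrestricted selection rules}\label{sec:limit}

For a control without divisions, the contracts of Theorem~\ref{th:main} concern whole queries, whereas Theorem~\ref{th:old} speaks only of atoms. We now show that some such price must be paid for exactness. We compare the two situations on function-free programs.

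\begin{proposition}\label{prop:dec}
Let $P$ be function-free, and let $\C$ be a computable control whose calls have at most $k$ atoms, for a given $k$. For a ground function-free query $Q$, it is decidable whether all $\C$-trees for $Q$ succeed, and whether all the finite ones do.
\end{proposition}

\begin{proof}
The trees contain only symbols of $P$ and $Q$, so Theorem~\ref{th:main} may be applied over this alphabet. There are then finitely many contracts, up to renaming and disregarding non-instances. Only the relative order of levels matters. Hence all sets $\Sigma$ and all level mappings can be tried.
\end{proof}

Given programs $\Pi_1,\Pi_2$, the \emph{free control} has no divisions and permits all steps $(j,\Pi_1)$ and $(j,\Pi_2)$. Its trees, called \emph{free trees}, are all the csSLD-trees in which $\Pi_1$ or $\Pi_2$ is selected in each nonempty node.

\begin{theorem}[Undecidability]\label{th:undec}
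From a deterministic Turing machine $M$, started on the blank tape, one can compute function-free programs $\Pi_1,\Pi_2$ with two constants and a nullary atom $\go$ such that $\Pi_1\models\go$, $\Pi_2\models\go$, and the following hold.
\begin{enumerate}
\item[(a)] If $M$ accepts, every free tree for $\go$ succeeds.
\item[(b)] If $M$ rejects, some finite free tree for $\go$ has no answer.
\item[(c)] If $M$ does not halt, every finite free tree for $\go$ succeeds, but some infinite one has no answer.
\end{enumerate}
Thus completeness w.r.t.\ $\{\go\}$ of all free trees for $\go$ is r.e.-complete, and that of all finite free trees is co-r.e.-complete.

The same is true if only the atom is chosen freely, and the program is determined by whether the first argument of the selected atom is a variable.
\end{theorem}

The proof is in Appendix~\ref{app:undec}. Pruning by such an instantiation test occurs in practice, for instance in the SAT solver discussed in \cite{D16}.

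\begin{corollary}\label{cor:nomethod}
Consider a proof method that is sound for completeness of all finite free trees.
\begin{enumerate}
\item If existence of a proof is decidable for function-free programs, then the method has no proof for some function-free instance in which all free trees, finite or not, are complete.
\item If existence of a proof is semi-decidable for function-free programs, then the method has no proof for some function-free instance in which all finite free trees are complete.
\end{enumerate}
\end{corollary}

\begin{proof}
A method contradicting the first claim would separate accepting from rejecting machines by a decidable set, and these two sets are recursively inseparable. A method contradicting the second would enumerate the machines that do not reject.
\end{proof}

The first case applies whenever the verification conditions are decidable and the assertions range over a finite set computable from the program. Over the alphabet of the program, this includes Herbrand interpretations, call-success specifications and level mappings. It also includes iterated families of these, and contracts for queries of any computably bounded length.

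\section{Related work}

\paragraph{Proof methods.}
Covered atoms originate with Shapiro \cite{Sha83}. An exact criterion for completeness without pruning is due to Deransart and Ma{\l}uszy\'nski \cite{DM93}. Semi-completeness, csSLD-trees and Theorem~\ref{th:old} come from \cite{D16}. That paper notes that its condition can fail for complete trees, and handles one example by a family of specifications. In Example~\ref{ex:pick} no specification works, so neither does a family.

The closest later result is \cite[Th.\,5.4]{D17}. It is a sufficient condition for completeness with the cut, which assumes a finite pruned tree and correctness w.r.t.\ a call-success specification. Correctness with red cuts is left there as future work. Theorem~\ref{th:cut} needs neither assumption, covers red cuts, and has a converse. Drabent's recent work \cite{D25} extends the coverage method in another direction, to the construction of programs with negation. We know of no earlier necessary and sufficient verification condition for completeness under pruning.

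\paragraph{Games and semantics.}
Pruning can be read as a game in which one player takes the decisions and the other chooses a child. Summarizing a procedure by the sets of outcomes that a player can force is a known idea. It is used for pushdown games \cite{Wal01}, for context-free games \cite{BSSK13,HMM16}, and in the refinement calculus \cite{BvW98}. Our contracts adapt it to unification and non-ground answers.

The trace semantics is that of \cite{JM84,DeM88}. Fulfilment and non-violation correspond to the strong and weak ``until'' of temporal logic.

Muscholl, Schwentick and Segoufin \cite{MSS06} showed that context-free games are undecidable in general, and decidable when played from left to right. Section~\ref{sec:limit} has the same shape, and our reduction is inspired by such games. It also uses the familiar device of letting one player punish a deviation by the other (cf.\ \cite{JS08}). The additional difficulty here is that resolution has no built-in test on the whole query. The test must be carried out by unification, in whatever order the atoms are selected.

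\section{Remarks}

\paragraph{Declarativeness.}
Contracts mention non-ground calls and the control, so they are not declarative in the sense of \cite{D16}. They need not describe a program exactly, however. Ordinary specifications remain available as a special case, and finer contracts can be introduced only where they are needed.

\paragraph{Scope of the results.}
Necessity is meant semantically, as in \cite{DM93,D16}: arbitrary sets of contracts are allowed and no assertion language is fixed. Theorem~\ref{th:main} is exact for the class of all trees of a control. If one particular history-dependent rule is approximated by a control, the condition is only sufficient for that rule. Corollary~\ref{cor:nomethod} does not exclude an atom-by-atom method whose assertions range over an infinite auxiliary domain. Programs that combine the cut with delays are not covered by Theorem~\ref{th:cut}.

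\section{Conclusions}

Coverage becomes an exact criterion for completeness under pruning once a call may promise one answer out of a set. Without a level mapping it characterizes completeness of finite trees, and with one it characterizes completeness of all trees. For local selection rules, and for Prolog with the cut, the criterion is checked procedure by procedure. For unrestricted selection rules the problem is undecidable already without function symbols, so no finite description of single atoms gives an exact method.

\appendix
\section{Proofs}

\subsection{Pruned trees}\label{app:main}

\begin{lemma}\label{lem:dec}
Let $s$ be a state with first block $Q_1$. Up to renaming, the $\C$-trees for $s$ are exactly the trees obtained as follows. Take a $\C$-tree $T_1$ for $Q_1$, and replace each success leaf, with answer $R$, by a $\C$-tree for $s/R$. The other nodes of $T_1$ are kept and relabelled.
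\end{lemma}

\begin{proof}
Let $s=(E\gets Q_1;\dots;Q_m)$, and choose clause variants without variables of $s$. A node of a tree for $Q_1$ has the form $Q_1\sigma\gets Z_1;\dots;Z_k$, where $\sigma$ acts only on the variables of $Q_1$. As unifiers are relevant, the node contains no variable of $s$ outside $Q_1$. Let it correspond to the state
\[
 E\sigma\gets Z_1;\dots;Z_k;Q_2\sigma;\dots;Q_m\sigma .
\]
The root corresponds to $s$. For $k>0$ the two states have the same first block, hence the same decisions, and their $d$-children correspond. For $k=0$ the displayed state is a variant of $s/(Q_1\sigma)$.
\end{proof}

We prove the general form of Theorem~\ref{th:main}. Say that a tree \emph{avoids} $G$ if it has no answer in $G$.

\begin{lemma}\label{lem:sound}
Let $\Sigma\vdash s:G$, and let a $\C$-tree $T$ for $s$ avoid $G$. Then for some $(Q',G')\in\Sigma$ there is a $\C$-tree for $Q'$ that avoids $G'$ and has no more nodes than $T$.
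\end{lemma}

\begin{proof}
Use induction on the weight of $s$. Case (L0) cannot occur. In case (L1), pass to the subtree at the child of the root. In case (L2), with contract $(Q_1,G_1)$, decompose $T$ by Lemma~\ref{lem:dec}. If $T_1$ avoids $G_1$, we are done. Otherwise $T_1$ has an answer $R\in G_1$. The subtree for $s/R$ avoids $G$, and $\Sigma\vdash s/R:G$, so the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, sufficiency]
Let $(Q,G)$ be covered w.r.t.\ $\Sigma'$, and let a tree $T$ for $Q$ avoid $G$. The root of $T$ uses some step $d$, and some $d$-child $s$ satisfies $\Sigma'\vdash s:G$. Apply Lemma~\ref{lem:sound} to the subtree at $s$. We get a contract of $\Sigma'$ and a tree that avoids its target. If $T$ is finite, the new tree is strictly smaller.

Thus, for a covered $\Sigma$, induction on the size of trees shows that no finite tree avoids the target of a contract in $\Sigma$. For a recurrently covered $\Sigma$, induction on levels shows the same for all trees. Lemma~\ref{lem:sound} carries these conclusions over to each $(Q,G)\in\mathcal O$.
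\end{proof}

For necessity we introduce the following notation. For $n\in\NN$, write $s\models_n G$ if every $\C$-tree for $s$ has an answer in $G$ at depth at most $n$. Write $s\models_\fin G$ if every finite $\C$-tree for $s$ has an answer in $G$. For $x\in\NN\cup\{\fin\}$, let $\Sigma_x$ be the set of contracts $(Q,G)$ with $Q\models_x G$. A tree showing that $s\not\models_x G$ is called a \emph{witness}. Note that every state has at least one $\C$-tree, and that $\models_n$ implies $\models_{n+1}$.

\begin{lemma}\label{lem:nec}
If $s\models_x G$ then $\Sigma_x\vdash s:G$.
\end{lemma}

\begin{proof}
Use induction on the weight of $s$. If $s$ has no blocks, its only tree has one node, and (L0) holds. If the first block $Q_1$ is not a call, a witness for any child would extend to a witness for $s$. So all the children satisfy $\models_x G$, and (L1) holds.

Let $Q_1$ be a call, and let $G_1$ be the set of its instances $R$ with $s/R\models_x G$. By the inductive hypothesis and (L2), it suffices to show $Q_1\models_x G_1$. Suppose that $T_1$ is a witness to the contrary. At each success leaf with answer $R\notin G_1$, attach a witness for $s/R\not\models_x G$. Other success leaves can occur only when $x\in\NN$, at depth greater than $x$; attach any tree there. By Lemma~\ref{lem:dec} the result is a $\C$-tree for $s$.

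If $x=\fin$, this tree is finite and avoids $G$. If $x\in\NN$, each of its success leaves of depth at most $x$ lies in an attached witness, at depth at most $x$ there, so its answer is not in $G$. Either way $s\not\models_x G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bound}
If every $\C$-tree for $s$ has an answer in $G$, then $s\models_n G$ for some $n\in\NN$.
\end{lemma}

\begin{proof}
Call a state $s'$ \emph{bad} if $s'\not\models_n G$ for all $n$. A bad state without blocks has its answer outside $G$. A bad state with blocks has finitely many decisions, since $P$ is finite. So one decision $d$ is used at the root of a witness for infinitely many $n$. Each $d$-child then fails $\models_{n-1}G$ for infinitely many $n$, and is therefore bad. If $s$ were bad, these decisions would produce a tree of bad states, which avoids $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, necessity]
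Let $(Q,G)\in\Sigma_\fin$ and $d\in\C(Q)$. Some $d$-child $s$ of $Q$ satisfies $s\models_\fin G$. Otherwise the finitely many witnesses for the children would combine into a witness for $Q$. By Lemma~\ref{lem:nec}, $\Sigma_\fin\vdash s:G$. So $\Sigma_\fin$ is covered. The same lemma gives $\Sigma_\fin\vdash Q:G$ for all $(Q,G)\in\mathcal O$, under the hypothesis of (a).

For (b), note that $\Sigma_0=\emptyset$. If $(Q,G)\in\Sigma_{n+1}$ and $d\in\C(Q)$, then by the same argument some $d$-child satisfies $\models_n G$. So each member of $\Sigma_{n+1}$ is covered w.r.t.\ $\Sigma_n$. Let $\Sigma=\bigcup_n\Sigma_n$, and let $|c|$ be the least $n$ with $c\in\Sigma_n$. Then $\Sigma$ is recurrently covered. Lemmas~\ref{lem:bound} and~\ref{lem:nec} give $\Sigma\vdash Q:G$ for all $(Q,G)\in\mathcal O$.
\end{proof}

\subsection{The cut}\label{app:cut}

We treat the two parts of Theorem~\ref{th:cut} together. The notation $w\models(U,G)$ means either ``$w$ fulfils $(U,G)$'' (the \emph{strong reading}) or ``$w$ does not violate $(U,G)$'' (the \emph{weak reading}). Both readings are monotone in $U$ and in $G$.

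Call an element of a trace \emph{decisive} for $(U,G)$ if it is not in $U\setminus G$. Markers are always decisive. If $w$ has a decisive element, then $w\models(U,G)$ holds exactly when the first one is in $G$. If it has none, then $w\models(U,G)$ is false in the strong reading and true in the weak one.

Fix $(U,G)$ and a reading. Call $w$ \emph{accepting} if $w\models(U,G^-)$, and \emph{transparent} if its first decisive element is $\fail$. No trace is both. Moreover, $w\models(U,G^+)$ holds exactly when $w$ is accepting or transparent.

\begin{lemma}\label{lem:prod}
Let $w=w_1\cdot w_2\cdots z$, where $z$ is $\fail$ or the empty trace if the product is finite, and is absent otherwise. If $w_j$ is the first non-transparent trace among $w_1,w_2,\dots$, then $w\models(U,G)$ iff $w_j$ is accepting. If all $w_i$ are transparent, then $w\models(U,G)$ iff $z\models(U,G)$, where an absent $z$ counts as the empty trace.
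\end{lemma}

\begin{proof}
A transparent factor contributes only non-decisive answers, and its marker disappears. This proves the second claim. If $w_j$ has a decisive element, the first one is not $\fail$, so it is also the first decisive element of $w$. If $w_j$ has none, it has no marker. Then the product stops at $w_j$, and $w$ has no decisive element either.
\end{proof}

For an environment $\tau$, let $\Sigma(\tau)$ be the set of cut-contracts $(A,U,G)$ with $\tau(A)\models(U,G)$. Let $\Phi(\Sigma)$ be the set of cut-contracts covered w.r.t.\ $\Sigma$. The operator $\Phi$ is monotone.

\begin{lemma}\label{lem:key}
In each reading, $\Sigma(\tau)\vdash r:(U,G)$ iff $\sem r\tau\models(U,G)$. Consequently $\Phi(\Sigma(\tau))=\Sigma(\Psi(\tau))$.
\end{lemma}

\begin{proof}
Use induction on the length of the body of $r$. Case (C0) says precisely that $E\ \fail\models(U,G)$. In case (C1), the set $G'$ has the same atoms as $G$, and contains each marker exactly when $\cut\in G$. This matches the replacement of $\fail$ by $\cut$.

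For $r=(E\gets B,Q)$, let $R$ range over the instances of $B$ and put
\[
 U_*=\{R\mid\sem{r/R}\tau\models(U,G^+)\},\qquad
 G_*=\{R\mid\sem{r/R}\tau\models(U,G^-)\}\cup(G\cap\{\fail\}).
\]
Then $R\in G_*$ iff $\sem{r/R}\tau$ is accepting, and $R\in U_*\setminus G_*$ iff it is transparent. By Lemma~\ref{lem:prod},
\[
 \sem r\tau\models(U,G)\quad\text{iff}\quad\tau(B)\models(U_*,G_*).
\]
By the inductive hypothesis, (C2) says that $\tau(B)\models(U_1,G_1)$ for some $U_1\subseteq U_*$ and $G_1\subseteq G_*$, where atoms that are not instances of $B$ are disregarded. By monotonicity this is equivalent to $\tau(B)\models(U_*,G_*)$.

For the second claim, take a cut-contract $(A,U,G)$, with $r_1,\dots,r_k$ and $H$ as in the definition of coverage. Put $K=G\cup H$, so that $K^-=H$ and $K^+=H^+$. Then $\Psi(\tau)(A)\models(U,G)$ iff $\sem{r_1}\tau\cdots\sem{r_k}\tau\cdot\fail\models(U,K)$. By Lemma~\ref{lem:prod} the latter holds in exactly two cases:
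\begin{itemize}
\item some $\sem{r_j}\tau$ is accepting, and all earlier factors are accepting or transparent;
\item $\fail\in G$, and all $\sem{r_i}\tau$ are accepting or transparent.
\end{itemize}
By the first claim, these are the two cases of coverage w.r.t.\ $\Sigma(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cut}]
By Lemma~\ref{lem:key}, in each reading $\Sigma(\tr)$ is a fixed point of $\Phi$, and $\Phi(\Sigma(\tau_n))=\Sigma(\tau_{n+1})$. Also, a trace fulfils or violates a pair exactly when one of its finite prefixes does.

(a) Take the weak reading. Then $\Sigma(\tau_0)$ contains all cut-contracts, and $\Sigma(\tr)=\bigcap_n\Sigma(\tau_n)$. The set $\Sigma(\tr)$ is covered, being a fixed point. Conversely, if $\Sigma\subseteq\Phi(\Sigma)$, then $\Sigma\subseteq\Sigma(\tau_n)$ for all $n$ by induction. Hence $\Sigma\subseteq\Sigma(\tr)$.

(b) Take the strong reading. Then $\Sigma(\tau_0)=\emptyset$ and $\Sigma(\tr)=\bigcup_n\Sigma(\tau_n)$. This set is recurrently covered, with $|c|$ the least $n$ such that $c\in\Sigma(\tau_n)$. Conversely, let $\Sigma$ be recurrently covered. By induction on levels, each of its members lies in $\Phi(\Sigma(\tr))=\Sigma(\tr)$.
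\end{proof}

\subsection{Undecidability}\label{app:undec}

We prove Theorem~\ref{th:undec}. A query will represent a word, and the selection of atoms and programs will drive a simulation of $M$. An incorrect simulation step will open a successful branch.

\paragraph{Simulating the machine.}
Let $M$ have a two-way infinite tape with alphabet $\Gamma$ and blank $b$. Its initial state $q_0$ is distinct from its two halting states, $\mathit{acc}$ and $\mathit{rej}$. For each non-halting $q$ and each $a\in\Gamma$ there is a move $\delta(q,a)=(q',a',D)$, where $D$ is left or right.

The \emph{letters} are the symbols of $\Gamma$, two end markers $\lhd,\rhd$, the head letters $[q,a]$, and the pending letters $\langle q,a\rangle$. For all states $q$ and all $a\in\Gamma$ take the productions
\[
 a\to\langle q,a\rangle,\qquad
 \lhd\to\lhd\langle q,b\rangle,\qquad
 \rhd\to\langle q,b\rangle\rhd,\qquad
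 \langle q,a\rangle\to[q,a],\qquad
 [q,a]\to a'.
\]
In the last one, $a'$ is the symbol written by $\delta(q,a)$, or $a'=a$ if $q$ is halting. Every letter has at least one production.

Let $L$ be the regular language of the words $\lhd\,u\,y\,v\,\rhd$, with $u,v\in\Gamma^*$, in which $y$ is
\begin{enumerate}
\item a head letter, or
\item $[q,a]\langle q',c\rangle$ where $\delta(q,a)$ moves right into state $q'$, or $\langle q',c\rangle[q,a]$ where it moves left into state $q'$, or
\item a pending letter.
\end{enumerate}
There is at most one way to apply a production to a word of $L$ and remain in $L$. In case 1 one must create the correct pending letter next to the head, which is possible exactly when the state is not halting. In case 2 one must rewrite the head letter, and in case 3 the pending letter.

Starting from $w_0=\lhd[q_0,b]\rhd$, we obtain a unique maximal sequence $w_0,w_1,\dots$ in $L$. It simulates each move of $M$ in three steps, and it is finite iff $M$ halts. Call a word \emph{rejecting} if it contains a letter $[\mathit{rej},a]$. The sequence contains a rejecting word, necessarily as its last word, iff $M$ rejects.

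\paragraph{The programs.}
A \emph{marked word} is a word over pairs $(x,i)$, where $x$ is a letter and $i\in\{1,2\}$. Let $F$ be the set of marked words whose underlying word is in $L$, and which either are rejecting or carry both marks. This set is regular. Take a complete deterministic automaton for its complement, with states $1,\dots,k$, initial state $1$ and transition function $\Delta$.

Below, $\vec X$ and $\vec Y$ are disjoint $k$-tuples of distinct variables, and
\[
 \vec Y_{x,i}=\bigl(Y_{\Delta(1,(x,i))},\dots,Y_{\Delta(k,(x,i))}\bigr).
\]
For a letter $x$ with productions $x\to u_1,\dots,x\to u_m$, introduce predicate symbols $x^1,\dots,x^m$ of arity $2k$. For a word $u=y_1\cdots y_l$, let $u(\vec X,\vec Y)$ abbreviate
\[
 y_1^1(\vec X,\vec Z_1),\ y_2^1(\vec Z_1,\vec Z_2),\ \dots,\ y_l^1(\vec Z_{l-1},\vec Y),
\]
with tuples $\vec Z_h$ of new variables. Both programs contain the clause
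\[
 \go\gets w_0\bigl((\yes,X_2,\dots,X_k),\ \vec z\,\bigr),
\]
where $z_t=\yes$ if $t$ is an accepting state of the automaton, and $z_t=\no$ otherwise. The other clauses are, for each letter $x$,
\[
\begin{array}{lll}
\Pi_1: & x^j(\vec X,\vec Y)\gets x^{j+1}(\vec X,\vec Y)\quad(j<m), & x^m(\vec Y_{x,1},\vec Y),\\[1ex]
\Pi_2: & x^j(\vec X,\vec Y)\gets u_j(\vec X,\vec Y)\quad(j\le m), & x^j(\vec Y_{x,2},\vec Y)\quad(j\le m).
\end{array}
\]

After the first step, a derivation for $\go$ is described by a word in which each letter is either \emph{open}, with an index $j$, or \emph{closed}, with a mark. The open letters are the atoms of the current query. A step with $\Pi_1$ raises the index of a letter, or closes it with mark 1 if the index is maximal. A step with $\Pi_2$ either rewrites the letter by its $j$-th production, or closes it with mark 2.

\begin{lemma}\label{lem:unif}
In such a derivation, any clause for the predicate of the selected atom is applicable, unless it would close the last open letter and produce a marked word in $F$. In that case it is not applicable.
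\end{lemma}

\begin{proof}
Associate a $k$-tuple of variables with each boundary between letters and with both ends of the word. The unifications performed amount to the following system of equations. The first component of the leftmost tuple is $\yes$. The rightmost tuple is $\vec z$. For each closed letter $(x,i)$ between tuples $\vec X$ and $\vec Y$, we have $\vec X=\vec Y_{x,i}$. The clauses that do not close a letter have most general heads and add no constraint. A step is possible exactly when the resulting system is solvable.

Suppose that some letter is open. To the right of the rightmost open letter, compute the tuples from $\vec z$, going leftwards. Set all other components to $\yes$. This solves the system.

Suppose that all letters are closed. Then all tuples are determined by $\vec z$. The $t$-th component of a tuple is $\yes$ exactly when the automaton, started in state $t$, accepts the suffix that follows. So the system is solvable iff the marked word is not in $F$.
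\end{proof}

Closing all letters of $w_0$ with the same mark $i$ gives a word outside $F$. Hence $\Pi_i\models\go$ for $i=1,2$.

\paragraph{A branch that does not fail.}
Suppose that $M$ does not reject, and take any free tree for $\go$. Follow a branch in this way. Where $\Pi_1$ is selected, there is only one clause to use. Where $\Pi_2$ is selected for a letter, rewrite it if the current underlying word is in $L$, and close it otherwise.

As long as the underlying word stays in $L$, it runs through $w_0,w_1,\dots$ and no mark 2 is used. Once it leaves $L$, it never changes again. So when the last open letter is to be closed, the word is either outside $L$, or a non-rejecting $w_n$ with all marks equal to 1. It is not in $F$. By Lemma~\ref{lem:unif} the branch can always be continued, so it is successful or infinite. In particular, every finite free tree succeeds.

If $M$ accepts, the branch contains finitely many rewriting steps. Every other step after the first raises an index or closes a letter. So the branch is finite, hence successful. This proves (a) and the first half of (c).

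\paragraph{A tree without answers.}
Suppose that $M$ does not accept. We build a tree starting from the node for $w_0$. Consider a node representing $w_n$, with all letters open and of index 1.

If $w_{n+1}$ exists, it arises by applying the $j$-th production to some letter. Select that letter $j-1$ times with $\Pi_1$, and then once with $\Pi_2$. One child represents $w_{n+1}$, with all letters open and of index 1; continue there in the same way. In the other child the letter is closed with mark 2, and at least two letters remain open. From there on select only $\Pi_1$. The resulting marked word would have underlying word $w_n\in L$ and carry both marks. So this branch fails finitely.

If $w_{n+1}$ does not exist, then $w_n$ is rejecting. Select only $\Pi_1$; again the branch fails finitely.

The tree has no answer, and it is finite exactly when $M$ rejects. This proves (b) and the rest of (c).

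\paragraph{Complexity.}
By (a)--(c), all free trees succeed iff $M$ accepts, and all finite free trees succeed iff $M$ does not reject. This gives hardness. The first property is r.e.\ by Lemma~\ref{lem:bound}, since $\go\models_n\{\go\}$ is decidable for each $n$. The second is co-r.e., since finite trees can be enumerated.

\paragraph{Pruning by an instantiation test.}
Give each $x^j$ an extra first argument, filled by a new variable in each occurrence in a clause. Next to each body atom $x^j(V,\dots)$ put an atom $t(V)$, and add the fact $t(\yes)$ to both programs. Select $\Pi_1$ if the first argument of the selected atom is a variable, and $\Pi_2$ otherwise. For $\go$ and $t$ the two programs agree.

The $t$-atoms always succeed, and only finitely many of them arise between two rewriting steps. So the argument for the branch that does not fail is unchanged. In the tree without answers, we obtain $\Pi_2$ for a letter by first resolving its $t$-atom. We obtain $\Pi_1$ by leaving that atom alone. Thus (a)--(c) and their consequences hold for this control too. \qed

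\begin{thebibliography}{99}\small

\bibitem{Apt97} K.~R. Apt. \emph{From Logic Programming to Prolog}. Prentice Hall, 1997.

\bibitem{AvE82} K.~R. Apt and M.~H. van Emden. Contributions to the theory of logic programming. \emph{J. ACM} 29(3):841--862, 1982.

\bibitem{BvW98} R.-J. Back and J. von Wright. \emph{Refinement Calculus: A Systematic Introduction}. Springer, 1998.

\bibitem{BSSK13} H. Bj\"orklund, M. Schuster, T. Schwentick and J. Kulbatzki. On optimum left-to-right strategies for active context-free games. In \emph{ICDT 2013}. arXiv:1212.3501.

\bibitem{DeM88} S.~K. Debray and P. Mishra. Denotational and operational semantics for Prolog. \emph{J. Logic Programming} 5(1):61--91, 1988.

\bibitem{DM93} P. Deransart and J. Ma{\l}uszy\'nski. \emph{A Grammatical View of Logic Programming}. MIT Press, 1993.

\bibitem{D16} W. Drabent. Correctness and completeness of logic programs. \emph{ACM Trans. Comput. Logic} 17(3), 2016. arXiv:1412.8739; references are to the version of 24 April 2015.

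\bibitem{D17} W. Drabent. Proving completeness of logic programs with the cut. \emph{Formal Aspects of Computing} 29(1):155--172, 2017. arXiv:1602.08778; references are to the arXiv version.

\bibitem{D25} W. Drabent. On systematic construction of correct logic programs. arXiv:2508.16782, 2025.

\bibitem{HMM16} L. Hol\'{\i}k, R. Meyer and S. Muskalla. Summaries for context-free games. In \emph{FSTTCS 2016}. arXiv:1603.07256.

\bibitem{JS08} P. Jan\v{c}ar and J. Srba. Undecidability of bisimilarity by defender's forcing. \emph{J. ACM} 55(1), 2008.

\bibitem{JM84} N.~D. Jones and A. Mycroft. Stepwise development of operational and denotational semantics for Prolog. In \emph{International Symposium on Logic Programming}, 281--288. IEEE, 1984.

\bibitem{MSS06} A. Muscholl, T. Schwentick and L. Segoufin. Active context-free games. \emph{Theory of Computing Systems} 39(1):237--276, 2006.

\bibitem{Sha83} E. Shapiro. \emph{Algorithmic Program Debugging}. MIT Press, 1983.

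\bibitem{Vie89} L. Vieille. Recursive query processing: the power of logic. \emph{Theoretical Computer Science} 69(1):1--53, 1989.

\bibitem{Wal01} I. Walukiewicz. Pushdown processes: games and model-checking. \emph{Information and Computation} 164(2):234--263, 2001.

\end{thebibliography}

\end{document}
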